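# A direct smoothing of K3 carpets

Claude

*Autonomous unpublished manuscript*

**Introduction**
**1. K3 carpets and their normal bundles**
**2. A smoothing criterion for ribbons**
**3. Smoothing K3 carpets**
**4. The Hilbert point of a K3 carpet**

## Introduction

A K3 carpet is a double structure on a rational normal scroll that has the invariants of a K3 surface. The simplest one is the double quadric $q^2=0$ in $\mathbf P^3$. To smooth it, one chooses a quartic $F$ that cuts a smooth curve on the quadric and takes the pencil $q^2+tF=0$. The purpose of this note is to show that essentially the same argument proves the theorem of Gallego and Purnaprajna [GP, Theorem 3.5]: *every K3 carpet is a flat limit of smooth K3 surfaces in its projective space.*

Hyperplane sections of K3 carpets are the canonical ribbons of Bayer and Eisenbud [BE]. For this reason carpets have been used to study Green's conjecture ([ES], [RS]). More recently their smoothing has been applied to the extendability of K3 surfaces [M].

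The proof in [GP] starts from a hyperelliptic K3 surface covering the scroll. It deforms this surface in the period space and identifies the limit of the projective models by taking hyperplane sections. One lemma in that argument was corrected in the appendix of [GGP2]. The simplest later proof that we know is due to Gallego, González and Purnaprajna [GGP1, §2]; see [BMR] for other embeddings of rational surfaces. It also deforms a double cover. It relies on González's correspondence between ribbons and first order deformations of morphisms [Go], on the moduli of marked polarized K3 surfaces, and on a criterion for a finite morphism to deform to an embedding. A third route, [GP, Theorem 4.4], deforms the carpet to a union of two scrolls and then invokes the smoothing theorem of Ciliberto, Lopez and Miranda [CLM].

We deform the equations of the carpet itself. No double cover, deformation of a morphism, period space or union of scrolls is needed, and nothing about K3 surfaces is used beyond their definition. The proof rests on two observations.

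The first, in Section 1, concerns the normal bundle of the scroll $S$ modulo the direction of the carpet. Twisted by $\mathcal O_S(-1)$, this bundle is globally generated and has degree zero on the rulings, so it comes from $\mathbf P^1$. This gives all the cohomology we need.

The second, in Section 2, is a local computation. A deformation of a carpet is locally a hypersurface $y^2+th=0$, and the restrictions of the functions $h$ to $S$ form a section of $\omega_S^{-2}$. If this section vanishes on a smooth curve, the nearby fibers are smooth.

In Section 3 we combine the two to smooth carpets on balanced scrolls, and we reduce the general case to that one. In Section 4 the same computations give the other principal result of [GP], the list of carpets that are smooth points of the Hilbert scheme.

Several ingredients are borrowed, although we prove them here.

- The description of ribbons by quotients of the conormal bundle comes from [HV].
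- The exact sequences in (1.3), the vanishing statements in Theorem 1.5 and Lemma 1.6, and the idea of specializing from balanced scrolls all come from [GP].
- To smooth a scheme by lifting a suitable section of its sheaf $T^1$ (here $\omega_S^{-2}$) to an unobstructed deformation is a classical method for normal crossings; see [Fr] and, for unions of scrolls, [CLM]. Deopurkar [D, §2] uses $T^1$ to study deformations of ribbons on $\mathbf P^1$.

What we have not found in the literature is the application of this method directly to the nonreduced surface, and the short proof of Lemma 1.6.

## 1. K3 carpets and their normal bundles

**Conventions.** The ground field is $\mathbf C$. A *scroll* is a surface $S=S(a,b)\subset\mathbf P^g$, with $a\ge b\ge1$ and $g=a+b+1$, obtained by embedding $\mathbf P(E)$, $E=\mathcal O_{\mathbf P^1}(a)\oplus\mathcal O_{\mathbf P^1}(b)$, by the complete linear series of $\mathcal O(1)$. We put $e=a-b$ and call $S$ *balanced* if $e\le1$. The ruling is $\pi:S\to\mathbf P^1$, so $\pi_*\mathcal O_S(1)=E$, and the canonical bundle is
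$$\omega=\mathcal O_S(-2)\otimes\pi^*\mathcal O_{\mathbf P^1}(a+b-2).$$
For $Z\subset\mathbf P^g$ we write $I_Z$ for the ideal sheaf and $N_Z=\mathcal Hom(I_Z,\mathcal O_Z)$ for the normal sheaf.

Besides Serre duality, Riemann–Roch, semicontinuity and Bertini's theorem, we use two standard facts.

**(A)** [H2, Theorem 1.1] The tangent space to the Hilbert scheme at $[Z]$ is $H^0(N_Z)$. If $Z$ is a local complete intersection and $H^1(N_Z)=0$, then the Hilbert scheme is smooth at $[Z]$. (The tangent vector of a flat family with local equations $f_i+tg_i$ is the homomorphism $f_i\mapsto g_i|_Z$.)

**(B)** [H1, III.12.11] Let $\mathcal M$ be a vector bundle on a flat projective family over a smooth pointed curve $(T,0)$. If $H^1(\mathcal M_0)=0$, then every section of $\mathcal M_0$ extends to a section of $\mathcal M$ over a neighborhood of $0$.

**Definition 1.1.** Let $S\subset\mathbf P^g$ be a smooth surface. A *ribbon* on $S$ is a closed subscheme $Y\subset\mathbf P^g$ such that $I_S^2\subset I_Y\subset I_S$ and $L=I_S/I_Y$ is a line bundle on $S$. We call $L$ the *conormal bundle* of the ribbon.

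**Definition 1.2** ([GP])**.** A *K3 carpet* is a ribbon $Y$ on a scroll with trivial dualizing sheaf and $H^1(\mathcal O_Y)=0$.

**(1.3)** A ribbon $Y$ on $S$ gives a surjection $N_S^*=I_S/I_S^2\to L$. Conversely, any surjection onto a line bundle defines a ribbon, whose ideal is the kernel of $I_S\to L$. Let $Q=(I_Y/I_S^2)^*$. This is a vector bundle of rank $g-3$ on $S$, and
$$0\to L^{-1}\to N_S\to Q\to0. \tag{1.3.1}$$

Near a point of $S$, choose $z_1,\dots,z_{g-3}\in I_Y$ lifting a basis of $I_Y/I_S^2$, and $y\in I_S$ lifting a generator of $L$. Complete them by $x_1,x_2$ to local coordinates on $\mathbf P^g$. Then
$$I_S=(z_1,\dots,z_{g-3},y),\qquad I_Y=(z_1,\dots,z_{g-3},y^2).$$
So $Y$ is a local complete intersection and $N_Y$ is a vector bundle on $Y$. Tensoring $0\to L\to\mathcal O_Y\to\mathcal O_S\to0$ with $N_Y$ gives
$$0\to N_Y|_S\otimes L\to N_Y\to N_Y|_S\to0. \tag{1.3.2}$$

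The dual of $N_Y|_S$ is $I_Y/I_SI_Y$, with local basis $z_1,\dots,z_{g-3},y^2$. Multiplication embeds $L^{\otimes2}$ in it as the subbundle spanned by $y^2$, and the quotient is $I_Y/I_S^2$. Dualizing, we get
$$0\to Q\to N_Y|_S\to L^{-2}\to0. \tag{1.3.3}$$
The surjections in (1.3.2) and (1.3.3) compose to a map
$$\rho:H^0(N_Y)\to H^0(L^{-2}).$$
In the local frame given by $y$, the section $\rho(\varphi)$ is the function $\varphi(y^2)|_S$.

**Lemma 1.4.** *The conormal bundle of a K3 carpet is $\omega$.*

*Proof.* Duality for the inclusion $S\subset Y$ gives $\omega\cong\mathcal Hom_{\mathcal O_Y}(\mathcal O_S,\omega_Y)$. As $\omega_Y\cong\mathcal O_Y$, this is the annihilator of $L$ in $\mathcal O_Y$. By the local equations, that annihilator is $L$. $\square$

This is the only property of a K3 carpet that we will use. The result of this section is the following.

**Theorem 1.5.** *Let $Y$ be a ribbon with conormal bundle $\omega$ on a scroll $S$.*

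1. *If $e\le2$, then $H^1(N_Y)=0$, the map $\rho$ is surjective, and $\omega^{-2}$ is globally generated.*
2. *If $e\ge3$, then $H^1(N_Y)\neq0$.*

*In both cases $H^2(N_Y)=0$.*

We deduce it from a description of $Q$.

**Lemma 1.6.** *For $Y$ as in Theorem 1.5, we have $Q\cong(\pi^*F)(1)$ for a globally generated vector bundle $F$ on $\mathbf P^1$. Consequently*
$$H^i(Q\otimes\omega)=0\ \text{ for all } i,\qquad H^1(Q)=H^2(Q)=0,\qquad H^1(N_S\otimes\omega)=0.$$

*Proof.* The bundle $Q(-1)$ is a quotient of $T_{\mathbf P^g}(-1)|_S$, so it is globally generated. On a ruling $\ell$, the bundles $T_{\mathbf P^g}$, $T_S$ and $\omega^{-1}$ have degrees $g+1$, $2$ and $2$. By (1.3.1),
$$\deg Q|_\ell=(g+1)-2-2=\operatorname{rank}Q.$$
Thus $Q(-1)|_\ell$ is globally generated of degree zero, and hence trivial. It follows that $Q(-1)=\pi^*F$, where $F=\pi_*(Q(-1))$ is a vector bundle. Since $F$ and $\pi^*F$ have the same sections, $F$ is globally generated.

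On each ruling $Q\otimes\omega$ is a sum of copies of $\mathcal O(-1)$. So its direct images vanish, and it has no cohomology. Next, $H^i(Q)=H^i(\mathbf P^1,F\otimes E)$, which is zero for $i>0$ because $F\otimes E$ is a sum of line bundles of positive degree. Finally, (1.3.1) tensored with $\omega$ gives $H^1(N_S\otimes\omega)\cong H^1(\mathcal O_S)=0$. $\square$

**(1.7)** *Proof of Theorem 1.5.* For $m=1,2$ we have $R^1\pi_*\omega^{-m}=0$ and
$$\pi_*\omega^{-m}=\operatorname{Sym}^{2m}E\otimes\mathcal O_{\mathbf P^1}(-m(a+b-2))=\bigoplus_{j=-m}^{m}\mathcal O_{\mathbf P^1}(2m+je). \tag{1.7.1}$$
In particular $H^2(\omega^{-m})=0$. Apply Lemma 1.6 to (1.3.3) and to its twist by $\omega$. We find that $H^0(N_Y|_S)\to H^0(\omega^{-2})$ is surjective and that, for $i>0$,
$$H^i(N_Y|_S)\cong H^i(\omega^{-2}),\qquad H^i(N_Y|_S\otimes\omega)\cong H^i(\omega^{-1}).$$
So (1.3.2) gives $H^2(N_Y)=0$ and an exact sequence
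$$H^0(N_Y)\to H^0(N_Y|_S)\to H^1(\omega^{-1})\to H^1(N_Y)\to H^1(\omega^{-2})\to0.$$

If $e\le2$, every summand in (1.7.1) has nonnegative degree. Then $H^1(\omega^{-1})=H^1(\omega^{-2})=0$, so $H^1(N_Y)=0$ and $\rho$ is surjective. Also $\omega^{-2}$ is globally generated, being a quotient of $\pi^*\pi_*\omega^{-2}$.

If $e\ge3$, the summand $\mathcal O_{\mathbf P^1}(4-2e)$ shows that $H^1(\omega^{-2})\ne0$, so $H^1(N_Y)\neq0$. $\square$

## 2. A smoothing criterion for ribbons

The following theorem detects a smoothing of a ribbon from its first order term.

**Theorem 2.1.** *Let $Y$ be a ribbon on a smooth projective surface $S\subset\mathbf P^g$. Let $\mathcal Y\subset\mathbf P^g\times T$ be a flat family over a smooth pointed curve $(T,0)$, with $\mathcal Y_0=Y$ and tangent vector $\varphi\in H^0(N_Y)$. If the zero scheme of $\rho(\varphi)$ is a smooth curve, then $\mathcal Y_t$ is smooth for all $t\ne0$ near $0$.*

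*Proof.* Let $t$ be a local parameter at $0$. Fix $p\in S$ and take coordinates at $p$ as in (1.3). By flatness, the ideal of $\mathcal Y$ at $(p,0)$ is generated by lifts of the generators of $I_Y$, say
$$z_i'=z_i+tu_i\quad(1\le i\le g-3),\qquad y^2+th.$$
The functions $x_1,x_2,y,z_1',\dots,z'_{g-3},t$ are local analytic coordinates on $\mathbf P^g\times T$. So, inside the submanifold where all the $z'_i$ vanish, $\mathcal Y$ is the hypersurface
$$y^2+t\,h(x_1,x_2,y,t)=0.$$
By (1.3), the local expression of $\rho(\varphi)$ is $\beta=h(x_1,x_2,0,0)$.

Write partial derivatives as subscripts. At a singular point of a fiber with $t\ne0$ we have
$$y^2+th=0,\qquad 2y+th_y=0,\qquad th_{x_1}=th_{x_2}=0.$$
Substituting $y=-th_y/2$ in the first equation and dividing by $t$, we see that the three functions
$$h+\tfrac14\,t\,h_y^2,\qquad h_{x_1},\qquad h_{x_2}$$
vanish at that point. Their values at $(p,0)$ are $\beta(p)$, $\beta_{x_1}(p)$ and $\beta_{x_2}(p)$, which are not all zero by hypothesis. Hence some neighborhood of $(p,0)$ contains no singular point of any fiber with $t\ne0$.

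These neighborhoods cover $\mathcal Y_0$. Since $\mathcal Y$ is proper over $T$, they cover all fibers over a small disc around $0$. $\square$

## 3. Smoothing K3 carpets

We can now prove the main theorem.

**Theorem 3.1.** *Let $Y\subset\mathbf P^g$ be a K3 carpet. There are a smooth pointed algebraic curve $(T,0)$ and a closed subscheme $\mathcal Y\subset\mathbf P^g\times T$, flat over $T$, such that $\mathcal Y_0=Y$ and $\mathcal Y_t$ is a smooth K3 surface for every $t\ne0$.*

Let $W$ be the open subset of the Hilbert scheme of $\mathbf P^g$ that parametrizes smooth subschemes. The point is to show that $[Y]$ lies in its closure $\overline W$. We do so in two propositions.

**Proposition 3.2.** *Let $Y$ be a ribbon with conormal bundle $\omega$ on a scroll with $e\le2$. Then $[Y]\in\overline W$.*

*Proof.* By Theorem 1.5 and Bertini's theorem, there is $\varphi\in H^0(N_Y)$ such that the zero scheme of $\rho(\varphi)$ is a smooth curve. By Theorem 1.5 and (A), the Hilbert scheme is smooth at $[Y]$. So it contains a smooth curve through $[Y]$ with tangent vector $\varphi$. Apply Theorem 2.1 to the universal family over this curve. $\square$

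**Proposition 3.3.** *Let $Y$ be a ribbon with conormal bundle $\omega$ on any scroll $S$. There is a flat family $\mathcal Y\subset\mathbf P^g\times U$ over an open neighborhood $U$ of $0\in\mathbf A^1$, with $\mathcal Y_0=Y$, whose other fibers are ribbons on balanced scrolls $\mathcal S_t$ with conormal bundle $\omega_{\mathcal S_t}$.*

*Proof.* We first deform the scroll. Write $a+b=a'+b'$ with $0\le a'-b'\le1$, so that $a'\ge b'\ge b$. Let $u,v$ be homogeneous coordinates on $\mathbf P^1$. The forms $u^{a'-b}$ and $v^{b'-b}$ have no common zero, so they define an extension
$$0\to\mathcal O(b)\to\mathcal O(a')\oplus\mathcal O(b')\to\mathcal O(a)\to0.$$
Call its class $\xi$, and let $\mathcal E$ be the extension of $\mathcal O(a)$ by $\mathcal O(b)$ on $\mathbf P^1\times\mathbf A^1$ with class $t\xi$. Then $\mathcal E_0=E$, and $\mathcal E_t\cong\mathcal O(a')\oplus\mathcal O(b')$ for $t\ne0$.

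Since $H^1(\mathcal O(b))=0$, the $\mathbf C[t]$-module $H^0(\mathcal E)$ is free of rank $g+1$, with fibers $H^0(\mathcal E_t)$. Choose a basis that restricts at $t=0$ to the homogeneous coordinates on $S$. It embeds $\mathcal S=\mathbf P(\mathcal E)$ in $\mathbf P^g\times\mathbf A^1$ as a family of scrolls, with $\mathcal S_0=S$ and $\mathcal S_t$ balanced for $t\neq0$.

Now we carry the ribbon along. Let $N_{\mathcal S}$ be the normal bundle of $\mathcal S$ and $\Omega$ its relative canonical bundle. The surjection $N_S^*\to\omega$ defining $Y$ is a section of $N_S\otimes\omega$, and $H^1(N_S\otimes\omega)=0$ by Lemma 1.6. By (B) it extends to a map $N_{\mathcal S}^*\to\Omega$ over a neighborhood $U$ of $0$. After shrinking $U$, this map is surjective.

Over $U$, the kernel of $I_{\mathcal S}\to\Omega$ is the ideal of a subscheme $\mathcal Y$, and
$$0\to\Omega\to\mathcal O_{\mathcal Y}\to\mathcal O_{\mathcal S}\to0.$$
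Both ends are flat over $U$. Hence $\mathcal Y$ is flat, the sequence stays exact on fibers, and $\mathcal Y_t$ is the ribbon defined by the restricted surjection $N_{\mathcal S_t}^*\to\omega_{\mathcal S_t}$. In particular $\mathcal Y_0=Y$. $\square$

**(3.4)** *Proof of Theorem 3.1.* By Lemma 1.4 and Proposition 3.3, $[Y]$ is a limit of Hilbert points to which Proposition 3.2 applies. So $[Y]\in\overline W$. Take an irreducible curve in $\overline W$ that passes through $[Y]$ and meets $W$. Normalize it and remove finitely many points. This gives a flat family over a smooth pointed curve $(T,0)$, with central fiber $Y$ and all other fibers smooth.

It remains to see that these fibers are K3 surfaces. The sequence $0\to\omega\to\mathcal O_Y\to\mathcal O_S\to0$ and Serre duality on $S$ give $h^0(\mathcal O_Y)=1$, $h^1(\mathcal O_Y)=0$ and
$$\chi(\mathcal O_Y(n))=\chi(\mathcal O_S(n))+\chi(\mathcal O_S(-n)).$$
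This polynomial has constant term $2$ and no linear term. After shrinking $T$, semicontinuity shows that each $X=\mathcal Y_t$ with $t\ne0$ is a connected smooth surface with $h^1(\mathcal O_X)=0$. It has the same Hilbert polynomial as $Y$. Therefore $h^0(K_X)=1$, and Riemann–Roch gives $K_X\cdot\mathcal O_X(1)=0$. An effective divisor of degree zero is zero, so $K_X$ is trivial. $\square$

## 4. The Hilbert point of a K3 carpet

The same results give [GP, Theorem 4.1] with little further work.

**Theorem 4.1.** *A K3 carpet $Y$ on $S(a,b)$ is a smooth point of the Hilbert scheme if and only if $a-b\le2$.*

*Proof.* If $e\le2$, use Lemma 1.4, Theorem 1.5 and (A).

Suppose $e\ge3$, and take the family $\mathcal Y$ of Proposition 3.3. It is a flat family of local complete intersections, so its normal sheaf is a vector bundle that restricts to $N_{\mathcal Y_t}$ on each fiber. Hence $\chi(N_{\mathcal Y_t})$ is constant. By Theorem 1.5, for $t\ne0$,
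$$h^0(N_{\mathcal Y_t})=\chi(N_{\mathcal Y_t})=\chi(N_Y)=h^0(N_Y)-h^1(N_Y)<h^0(N_Y).$$
So the dimension of the tangent space to the Hilbert scheme is not constant near $[Y]$, and $[Y]$ is a singular point. $\square$

**(4.2)** As a check, we compute the dimension at the smooth points. By (1.3.1), $\det(Q(-1))=\omega^2(4)=\pi^*\mathcal O_{\mathbf P^1}(2g-6)$. So $F$ has rank $g-3$ and degree $2g-6$, and $h^0(Q)=h^0(F\otimes E)=(g-3)(g+5)$. For $e\le2$, (1.7) gives
$$h^0(N_Y)=h^0(Q)+h^0(\omega^{-1})+h^0(\omega^{-2})=(g-3)(g+5)+9+25=\dim\mathrm{PGL}(g+1)+19.$$
This agrees with the $19$ moduli of polarized K3 surfaces.

## References

[BMR] P. Bangere, J. Mukherjee & D. Raychaudhury, *K3 carpets on minimal rational surfaces and their smoothings*, arXiv:2006.16448.

[BE] D. Bayer & D. Eisenbud, *Ribbons and their canonical embeddings*, Trans. Amer. Math. Soc. **347** (1995), 719–756.

[CLM] C. Ciliberto, A. Lopez & R. Miranda, *Projective degenerations of K3 surfaces, Gaussian maps, and Fano threefolds*, Invent. Math. **114** (1993), 641–667.

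[D] A. Deopurkar, *Green's canonical syzygy conjecture for ribbons*, arXiv:1510.07755.

[ES] D. Eisenbud & F.-O. Schreyer, *Equations and syzygies of K3 carpets and unions of scrolls*, arXiv:1804.08011.

[Fr] R. Friedman, *Global smoothings of varieties with normal crossings*, Ann. of Math. **118** (1983), 75–114.

[GGP1] F. J. Gallego, M. González & B. P. Purnaprajna, *An infinitesimal condition to deform a finite morphism to an embedding*, arXiv:1007.3297; see also *An infinitesimal condition to smooth ropes*, Rev. Mat. Complut. **26** (2013).

[GGP2] F. J. Gallego, M. González & B. P. Purnaprajna, *Smoothable locally Cohen–Macaulay and non Cohen–Macaulay multiple structures on curves*, arXiv:1211.5458.

[GP] F. J. Gallego & B. P. Purnaprajna, *A few general points of the Hilbert scheme of K3 surfaces*, arXiv:alg-geom/9511014; published as *Degenerations of K3 surfaces in projective space*, Trans. Amer. Math. Soc. **349** (1997), 2477–2492.

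[Go] M. González, *Smoothing of ribbons over curves*, J. Reine Angew. Math. **591** (2006), 201–235.

[H1] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[H2] R. Hartshorne, *Deformation Theory*, Springer, 2010.

[HV] K. Hulek & A. Van de Ven, *The Horrocks–Mumford bundle and the Ferrand construction*, Manuscripta Math. **50** (1985), 313–335.

[M] J. Mukherjee, with an appendix written jointly with A. Deopurkar, *Extendability of general prime K3 surfaces without Gaussian maps and classification of prime Fano threefolds*, arXiv:2611.10426.

[RS] C. Raicu & S. Sam, *Bi-graded Koszul modules, K3 carpets, and Green's conjecture*, Compos. Math. **158** (2022), 33–56.
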